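\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}[1]{\Gamma\langle #1\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PI}{\operatorname{PI}(\Psi)}
\newcommand{\CAP}{\operatorname{Cap}(\Psi)}
\newcommand{\CS}{\operatorname{CS}(\Psi)}
\newcommand{\HK}{\operatorname{HKE}_{\mathrm f}(\Psi)}

\begin{document}

\title{A sharp criterion for the singularity of energy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
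We determine the space-time scalings $\Psi$ for which two-sided heat kernel estimates force the energy measures of a symmetric diffusion to be singular with respect to its reference measure. The criterion is the divergence of a family of explicit series. In the divergent case we use Whitney blending to find a pointwise rate at which the density of every energy measure blows up. In the convergent case we construct a time change of Brownian motion on the two-dimensional torus, and a geodesic metric, for which the estimates hold and all energy measures are absolutely continuous. This disproves the singularity dichotomy conjecture of N.~Kajino and M.~Murugan. The criterion extends to $p$-energies, and the rate gives a dimension drop for energy measures.
\end{abstract}

\section{Introduction}

For a symmetric diffusion on a metric measure space $(X,d,m)$, the role of $|\nabla f|^2\,dx$ is played by the \textbf{energy measure} $\G f$. On a manifold this measure has a density with respect to the volume. On fractals it is usually singular, and the reason is that the diffusion spreads more slowly than Brownian motion. Singularity has been proved in increasing generality:
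\begin{enumerate}[(i)]
\item for the Sierpi\'nski gasket and related fractals \cite{Kus,BST};
\item for large classes of self-similar sets, including carpets \cite{Hin,HN};
\item for all diffusions with two-sided sub-Gaussian heat kernel estimates of walk dimension greater than two \cite{KM}, as Barlow had conjectured \cite{Bar};
\item for $p$-energies with Poincar\'e and cutoff Sobolev inequalities of walk dimension greater than $p$ \cite{Yan}.
\end{enumerate}
Another consequence of slow diffusion, the absence of a measurable differentiable structure, was recently found in \cite{EM26}.

The result in (iii) allows a general function $\Psi(r)$ as the time needed to travel distance $r$. Kajino and Murugan \cite[Theorem 2.13]{KM} proved that the energy measures are absolutely continuous if $\limsup_{r\downarrow0}\Psi(r)/r^2>0$, and singular if
\begin{equation}\label{e:KM}
\liminf_{\lambda\to\infty}\,\liminf_{r\downarrow0}\frac{\lambda^2\Psi(r/\lambda)}{\Psi(r)}=0 .
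\end{equation}
Neither case covers a function such as $\Psi(r)=r^2/\log(e+1/r)$. Their \emph{energy measure singularity dichotomy conjecture} \cite[Conjecture 2.15]{KM} asserts that singularity holds whenever $\Psi(r)/r^2\to0$ as $r\downarrow0$. Kajino \cite{Kaj} supported it with a family of gaskets whose energy measures are singular although $\Psi(r)/r^2$ decays arbitrarily slowly. As far as we know, the conjecture has remained open, and \eqref{e:KM} is the weakest sufficient condition known.

We settle the question with the help of \emph{Whitney blending}. This technique was introduced by Eriksson-Bique \cite{Eri} and developed for jump processes by Murugan \cite{Mur26}. It replaces a function on an open set by its averages over a Whitney cover, and controls the energy of the result through a capacity bound. Both papers use it to prove cutoff Sobolev inequalities. We use it to build competitors of strictly smaller energy, which restricts how an arbitrary function of finite energy can behave at small scales.

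We prove the following.
\begin{enumerate}[(A)]
\item If a certain series built from $\Psi$ diverges, then the density of every energy measure grows at least exponentially in its partial sums (Theorem \ref{t:main}).
\item If the series converges, there is a diffusion with scaling $\Psi$ whose energy measures are all absolutely continuous (Theorem \ref{t:example}).
\end{enumerate}
Together these characterize the scalings that force singularity (Theorem \ref{t:char}). The threshold lies strictly between \eqref{e:KM} and the conjectured condition. In particular, \cite[Conjecture 2.15]{KM} is false.

\subsection{Framework and results}

Throughout, $(X,d)$ is a complete metric space with more than one point, and $m$ is a Radon measure with the \emph{volume doubling} property
\begin{equation}\tag{VD}
0<m(B(x,2r))\le C_D\,m(B(x,r))<\infty,\qquad x\in X,\ r>0 .
\end{equation}
Here $B(x,r)$ is the open ball, and $\lambda B(x,r)=B(x,\lambda r)$. Closed balls are then compact. There are also $\alpha,C\ge1$ such that
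\begin{equation}\label{e:vd}
m(B(x,R))\le C(R/r)^\alpha\, m(B(y,r)),\qquad y\in B(x,R),\ 0<r\le R .
\end{equation}
Fix $p\in(1,\infty)$. We use the axioms of \cite[\S2.2]{EM25}; see also \cite[\S2.1]{Eri}.

\begin{definition}
A \textbf{$p$-energy} on $(X,d,m)$ consists of a linear subspace $\F\subset L^p(X,m)$ and finite Borel measures $\G f$, $f\in\F$, with the following properties, where $\E(f):=\G f(X)$.
\begin{enumerate}[(E1)]
\item $\F$ is complete for the norm $(\|f\|_p^p+\E(f))^{1/p}$, and $\F\cap C_c(X)$ is dense in $\F$ and uniformly dense in $C_c(X)$.
\item For each Borel set $K$, the map $f\mapsto\G f(K)^{1/p}$ is a seminorm.
\item If $g:\mathbb R\to\mathbb R$ is $1$-Lipschitz and $g(0)=0$, then $g\circ f\in\F$ and $\G{g\circ f}\le\G f$.
\item If $f$ is a.e.\ constant on an open set $U$, then $\G f(U)=0$.
\item If $f_n\in\F$, $f_n\to f$ in $L^p$ and $\sup_n\E(f_n)<\infty$, then $f\in\F$ and $\G f(K)\le\liminf_n\G{f_n}(K)$ for each Borel set $K$.
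\end{enumerate}
\end{definition}

A strongly local regular Dirichlet form with its energy measures is a $2$-energy \cite[\S2.2]{EM25}. By (E2) and (E4), $\G f$ and $\G g$ agree on any open set where $f-g$ is constant. We refer to this as \emph{locality}.

A \emph{scale function} is a homeomorphism $\Psi$ of $[0,\infty)$ such that, for some $C_\Psi\ge1$ and $\beta_2\ge p$,
\begin{equation}\label{e:scale}
C_\Psi^{-1}(R/r)^p\le\Psi(R)/\Psi(r)\le C_\Psi(R/r)^{\beta_2},\qquad 0<r\le R .
\end{equation}
For $p=2$, heat kernel estimates force the lower bound at all radii below the diameter \cite[Corollary 1.10]{Mur20}. For a ball $B$ of radius $r$ and $u\in L^p(X,m)$, put
\[
O(u;B):=\frac1{\Psi(r)}\inf_{c\in\mathbb R}\int_B|u-c|^p\,dm .
\]

\begin{definition}
In the following conditions, $C,A\ge1$ and $\Lambda\ge2$ are constants.
\begin{enumerate}[(i)]
\item The \textbf{Poincar\'e inequality} $\PI$ states that $O(f;B)\le C\,\G f(\Lambda B)$ for all balls $B$ and all $f\in\F$.
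\item The \textbf{capacity bound} $\CAP$ states that for each ball $B$ of radius $r<\diam(X)/A$ there is a continuous $\varphi\in\F$ with $\mathbf 1_B\le\varphi\le\mathbf 1_{\Lambda B}$ and $\E(\varphi)\le C\,m(B)/\Psi(r)$.
\item The \textbf{cutoff Sobolev inequality} $\CS$ states that $\varphi$ in (ii) can be chosen so that, for all continuous $f\in\F$,
\[
\int|f|^p\,d\G\varphi\le C\,\G f(\Lambda B)+\frac C{\Psi(r)}\int_{\Lambda B}|f|^p\,dm .
\]
\item Let $p=2$ and $\Phi(s)=\sup_{r>0}(s/r-1/\Psi(r))$. A strongly local regular Dirichlet form satisfies the \textbf{full heat kernel estimates} $\HK$ if it has a heat kernel such that, for all $t>0$ and a.e.\ $x,y$,
\[
\frac{C^{-1}e^{-Ct\Phi(Cd(x,y)/t)}}{m(B(x,\Psi^{-1}(t)))}\le p_t(x,y)\le\frac{C\,e^{-C^{-1}t\Phi(C^{-1}d(x,y)/t)}}{m(B(x,\Psi^{-1}(t)))} .
\]
\end{enumerate}
\end{definition}

We use one known theorem about heat kernels. For a strongly local regular Dirichlet form under (VD),
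\begin{equation}\label{e:known}
\HK\iff\text{$d$ is bi-Lipschitz to a geodesic metric, and $\PI$, $\CS$ hold.}
\end{equation}
This combines \cite[Theorem 1.2]{GHL}, \cite[Theorem 2.8, Remark 2.9, Proposition A.1]{KM} and \cite[Corollary 2.9, Theorem 2.11]{Mur20}. For the form of $\CS$ given above, see \cite[Lemma 6.2]{Mur24}.

Our criterion measures how many dyadic scales it takes for $\Psi(r)/r^p$ to lose a fixed factor.

\begin{definition}
Put $\Theta(r):=\Psi(r)/r^p$. For $\varepsilon\in(0,1)$ and integers $n\ge0$, let
\[
\ell_\varepsilon(n):=\min\{j\ge1:\Theta(2^{-n-j})\le\varepsilon\,\Theta(2^{-n})\},\qquad
S_\varepsilon(n):=\sum_{k=0}^n2^{-\ell_\varepsilon(k)},
\]
with $\min\emptyset=\infty$ and $2^{-\infty}=0$. Write $S_\varepsilon(\infty)$ for the sum of the series.
\end{definition}

The first theorem is a quantitative form of singularity.

\begin{theorem}\label{t:main}
Let $(X,d)$ be geodesic, let $m$ satisfy \textup{(VD)}, and let a $p$-energy satisfy $\PI$ and $\CAP$. There are $\varepsilon\in(0,1)$ and $c>0$, depending only on $p$ and the constants in these conditions and in \eqref{e:scale}, with the following property. If $S_\varepsilon(\infty)=\infty$, then for every $f\in\F$,
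\begin{equation}\label{e:main}
\liminf_{n\to\infty}\frac1{S_\varepsilon(n)}\log\frac{\G f(B(x,2^{-n}))}{m(B(x,2^{-n}))}\ge c\qquad\text{for $\G f$-a.e.\ $x$,}
\end{equation}
and in particular $\G f\perp m$.
\end{theorem}

The second shows that divergence is needed.

\begin{theorem}\label{t:example}
Let $\Psi$ be a scale function with $S_\varepsilon(\infty)<\infty$ for some $\varepsilon\in(0,1)$. On the torus $X=\mathbb R^2/\mathbb Z^2$ there are a geodesic metric $d$ inducing the usual topology and a bounded, a.e.\ positive function $w$ such that
\[
dm=w\,dx,\qquad\F=W^{1,p}(X),\qquad d\G f=|\nabla f|^p\,dx
\]
define a $p$-energy satisfying \textup{(VD)}, $\PI$, $\CAP$ and $\CS$. In particular, $\G f\ll m$ for all $f\in\F$. If $p=2$, then $\HK$ holds and $m(B(x,r))\asymp\Psi(r)$ for $0<r\le\diam(X)$.
\end{theorem}

\begin{theorem}\label{t:char}
For a scale function $\Psi$, the following are equivalent.
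\begin{enumerate}[(a)]
\item $S_\varepsilon(\infty)=\infty$ for every $\varepsilon\in(0,1)$.
\item Every $p$-energy on a geodesic space that satisfies \textup{(VD)}, $\PI$ and $\CAP$ has $\G f\perp m$ for all $f\in\F$.
\end{enumerate}
If $p=2$, they are also equivalent to:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Every strongly local regular Dirichlet form that satisfies \textup{(VD)} and $\HK$ has $\G f\perp m$ for all $f\in\F$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Condition \eqref{e:KM} says that, for every $\varepsilon$, the terms $2^{-\ell_\varepsilon(n)}$ do not tend to zero. The conjectured condition says that they are all non-zero.
\item Let $a>0$, and let $\Psi(r)=r^{\,p+(\log\log(1/r))^{-a}}$ for small $r$. Then $\ell_\varepsilon(n)\sim\log_2(1/\varepsilon)(\log n)^a$, so singularity is forced exactly when $a<1$. For $p=2$, none of these functions satisfies \eqref{e:KM}. Those with $a\ge1$ give counterexamples to the conjecture, and so does $r^2/\log(e+1/r)$.
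\item The rate \eqref{e:main} also strengthens (iii) and (iv) for power functions. It shows that energy measures live on sets of smaller dimension (Theorem \ref{t:dim}).
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

The proof of Theorem \ref{t:main} has three steps.
\begin{enumerate}
\item Call a dyadic cube \emph{flat} if $f$ has substantial energy near its center but oscillates little there. Whitney blending removes a fixed fraction of the energy of a flat cube (Lemma \ref{l:wb}). By lower semicontinuity, $\G f$-almost every point lies in only finitely many flat cubes (Lemma \ref{l:rare}). This use of semicontinuity is modeled on Cheeger's proof of asymptotic minimality \cite{Che}. It needs no harmonic functions and no cutoff Sobolev inequality.
\item Suppose that $\Theta$ loses a large factor between two scales. If $\G f$ is evenly spread over a cube down to the smaller scale, then chaining along geodesics shows that the cube is flat (Lemma \ref{l:even}). The chaining is the basic observation of \cite{KM}.
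\item Each such range of scales therefore lowers the Hellinger affinity of $\G f$ and $m$ by a definite amount, and we add up these losses. Arguments of this type go back to Kakutani \cite{Kak} and to Bourgain's work on harmonic measure \cite{Bou}. For energy measures on self-similar sets, compare \cite{Hin}.
\end{enumerate}
In Theorem \ref{t:example}, geodesics run along thin grids on which the diffusion is fast. Convergence of the series means that almost every point meets only finitely many of these grids. Thin grids were used by Sturm \cite{Stu} to shorten intrinsic metrics. We organize them by a subdivision in the spirit of \cite{CFP}, and deform the metric by a weight as in \cite{DS}.

\medskip
\noindent\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the constants in the standing hypotheses, and $a\asymp b$ if $a\lesssim b\lesssim a$. The $m$-average of $u$ over $B$ is $u_B$. By \eqref{e:scale} we can fix $b_0\in(0,1)$ with $\Theta(r/2)\ge b_0\Theta(r)$ for all $r>0$.

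\section{Proofs}

In \S\S\ref{ss:conv}--\ref{ss:growth} the hypotheses of Theorem \ref{t:main} are in force. We put $R_0=\min(1,\diam(X)/A)$.

\subsection{Discrete convolutions and the domain of the energy}\label{ss:conv}

Let $\rho:X\to[0,R_0)$ be $1$-Lipschitz, and put $U=\{\rho>0\}$ and $\sigma=1/(100\Lambda^2)$. The $5r$-covering lemma \cite[Theorem 1.2]{Hei} gives countably many points $x_i\in U$ such that the balls
\[
B_i:=B(x_i,r_i),\qquad r_i:=\sigma\rho(x_i),
\]
cover $U$ and the balls $\frac15B_i$ are disjoint. Put $B_i'=4\Lambda B_i$ and $B_i^*=B(x_i,\rho(x_i)/2)$. On $B_i^*$ we have $\frac12\rho(x_i)\le\rho\le\frac32\rho(x_i)$. Together with (VD), this gives
\begin{equation}\label{e:overlap}
\Lambda B_i'\subset B_i^*\subset U,\qquad\sum_i\mathbf 1_{B_i^*}\lesssim1 .
\end{equation}
Write $j\sim i$ if $\Lambda B_j$ meets $\Lambda B_i$. In that case $r_j/r_i\in[\frac{199}{201},\frac{201}{199}]$ and $B_j\subset B_i'$. By (VD), each $i$ has boundedly many $j\sim i$.

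Let $\varphi_i$ be the function that $\CAP$ provides for $B_i$, and set
\[
\theta_i:=\min\Bigl(1,\sum_{j\le i}\varphi_j\Bigr)-\min\Bigl(1,\sum_{j<i}\varphi_j\Bigr).
\]
Then $0\le\theta_i\le\varphi_i$ and $\sum_i\theta_i=\mathbf 1_U$. Restricting both sums to $j\sim i$ does not change $\theta_i$. So (E2) and (E3) give $\theta_i\in\F$ and $\E(\theta_i)\lesssim m(B_i)/\Psi(r_i)$.

For $u\in L^p(X,m)$, define
\[
u^\rho:=\sum_iu_{B_i}\theta_i\quad\text{on }U .
\]
The sum is finite on relatively compact subsets of $U$. By locality, $\G{u^\rho}$ is a well-defined measure on $U$.

\begin{lemma}\label{l:conv}
For every $i$,
\[
\G{u^\rho}(B_i)\lesssim O(u;B_i'),\qquad\int_{B_i}|u-u^\rho|^p\,dm\lesssim\Psi(r_i)\,O(u;B_i').
\]
\end{lemma}

\begin{proof}
On $B_i$ we have $u^\rho=u_{B_i}+\sum_{j\sim i}(u_{B_j}-u_{B_i})\theta_j$. Jensen's inequality and (VD) give
\[
m(B_i)\,|u_{B_j}-u_{B_i}|^p+\int_{B_i}|u-u_{B_i}|^p\,dm\lesssim\Psi(r_i)\,O(u;B_i'),\qquad j\sim i .
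\]
The second estimate follows at once. The first follows from locality, (E2) and the bound on $\E(\theta_j)$.
\end{proof}

We need a test for membership in $\F$. The next lemma plays the role of \cite[Lemma 4.9]{Eri} and \cite[Proposition 2.1]{Mur26}.

\begin{lemma}\label{l:domain}
Let $u\in L^p(X,m)$ have bounded support. Suppose that there are a finite Borel measure $\mu$ and $\Lambda'\ge1$ with $O(u;B)\le\mu(\Lambda'B)$ for all balls $B$. Then $u\in\F$, and $\G u(K)=0$ for every closed set $K$ with $\mu(K)=0$.
\end{lemma}

\begin{proof}
Take $\rho$ equal to a small constant $\tau$. Then $u^\tau$ is a finite sum, so it belongs to $\F$. The balls $\Lambda'B_i'$ have equal radii, so their overlap is bounded independently of $\tau$. Let $K$ be closed and let $K^s$ be its $s$-neighborhood. Lemma \ref{l:conv} gives
\[
\|u-u^\tau\|_p^p\le C\Psi(\tau)\mu(X),\qquad\E(u^\tau)\le C\mu(X),\qquad\G{u^\tau}(K)\le C\mu(K^{C\tau}),
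\]
with $C$ independent of $\tau$. Let $\tau\downarrow0$ and apply (E5).
\end{proof}

\subsection{Whitney blending}

The construction below is that of \cite[Lemma 1.6]{Eri} and of the blending lemma in \cite[\S2.5]{Mur26}. We place the boundary in a layer of small energy. This makes the coefficient of $\E(f)$ in \eqref{e:wb} exactly one, which is essential later.

\begin{lemma}\label{l:wb}
For each $\delta\in(0,1)$ there is $C_\delta$ with the following property. Let $f\in\F$ and $B=B(x,r)$ with $r\le R_0$. Then there is $h\in\F$ with $h=f$ outside $\frac12B$, with $\|h-f\|_p^p\lesssim\Psi(r)\,\G f(B)$, and with
\begin{equation}\label{e:wb}
\E(h)\le\E(f)-\G f(\tfrac14B)+C_1\delta\,\G f(B)+C_\delta\,O(f;B).
\end{equation}
The constant $C_1$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Put $\nu=\G f$. By Fubini's theorem,
\[
\int_{r/4}^{r/2}\nu\bigl(\{t-2\delta r<d(x,\cdot)<t\}\bigr)\,dt\le2\delta r\,\nu(B).
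\]
Only countably many spheres about $x$ carry mass. So we can choose $t\in[r/4,r/2]$ such that, with $\rho=(t-d(x,\cdot))_+$ and $K=\{d(x,\cdot)=t\}$,
\begin{equation}\label{e:layer}
\nu(\{0<\rho<2\delta r\})\le16\delta\,\nu(B),\qquad\nu(K)=0 .
\end{equation}
Here $U=\{\rho>0\}=B(x,t)$. Define $h=f^\rho$ on $U$ and $h=f$ off $U$. Put $u=h-f$, and let $\mu_0=\G{f^\rho}$, extended by zero off $U$.

By $\PI$ and \eqref{e:overlap}, $O(f;B_i')\lesssim\nu(B_i^*)$. Lemma \ref{l:conv} then gives
\begin{equation}\label{e:wb1}
\int_{B_i}|u|^p\,dm\lesssim\Psi(r_i)\,\nu(B_i^*),
\end{equation}
and summing over $i$ gives the bound on $\|h-f\|_p^p$.

To estimate $\mu_0(U)$, we split the cover in two. If $\rho(x_i)<\delta r$, then $B_i^*\subset\{0<\rho<2\delta r\}$. The remaining balls satisfy $r_i\ge\sigma\delta r$ and $B_i'\subset B$, and their number is bounded in terms of $\delta$. Hence, by \eqref{e:overlap}, \eqref{e:layer} and \eqref{e:scale},
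\begin{equation}\label{e:wb2}
\mu_0(U)\le C\sum_iO(f;B_i')\le C_1\delta\,\nu(B)+C_\delta\,O(f;B).
\end{equation}

Next we show that $h\in\F$. Let $D=B(y,s)$ be any ball. If $\rho(y)>2\Lambda s$, then $\Lambda D$ is relatively compact in $U$, and $u$ agrees on it with an element of $\F$. By $\PI$, locality and (E2),
\[
O(u;D)\lesssim(\nu+\mu_0)(\Lambda D).
\]
If $\rho(y)\le2\Lambda s$, then $\rho\le3\Lambda s$ on $D$. Every $B_i$ that meets $D$ then has $\rho(x_i)\le6\Lambda s$, so $r_i\le s$ and $B_i^*\subset5\Lambda D$. Since $u=0$ off $U$, \eqref{e:wb1} and \eqref{e:overlap} give
\[
O(u;D)\le\frac1{\Psi(s)}\int_D|u|^p\,dm\lesssim\nu(5\Lambda D).
\]
Thus Lemma \ref{l:domain} applies to $u$, with $\mu$ a multiple of $\nu+\mu_0$. This measure gives no mass to $K$. So $h=f+u\in\F$, and $\G h(K)=0$ by (E2).

By locality, $\G h=\mu_0$ on $U$ and $\G h=\nu$ on $\{d(x,\cdot)>t\}$. Therefore $\E(h)\le\E(f)-\nu(U)+\mu_0(U)$. Since $\frac14B\subset U$, \eqref{e:wb} follows from \eqref{e:wb2}.
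\end{proof}

\subsection{Flat cubes}

There are countable Borel partitions $\Q_n$ of $X$, $n\ge0$, each refining the previous one, and a constant $a\in(0,1)$, such that each $Q\in\Q_n$ contains a point $x_Q$ with
\begin{equation}\label{e:cubes}
B(x_Q,a2^{-n})\subset Q\subset B(x_Q,2^{-n}/a).
\end{equation}
This is \cite[Theorem 2.2]{HK}, with generations repeated to obtain the ratio $1/2$. A cube is always understood to come with its generation. Let $Q_n(x)$ be the cube of $\Q_n$ that contains $x$, and put $B_Q=B(x_Q,a2^{-n-1})$ for $Q\in\Q_n$.

By (VD) we can fix $\kappa\in(0,1)$ with $m(\frac18B_Q)\ge2\kappa\,m(Q)$ for all cubes $Q$. Fix $\delta$ in Lemma \ref{l:wb} with $C_1\delta\le\kappa/4$, and put $\eta=\kappa/(4C_\delta)$.

From now on we fix $f\in\F$ and write $\nu=\G f$. We call a cube $Q$ \textbf{flat} if
\[
\nu(\tfrac14B_Q)\ge\kappa\,\nu(Q)\qquad\text{and}\qquad O(f;B_Q)\le\eta\,\nu(Q).
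\]

\begin{lemma}\label{l:rare}
Let $F_N$ be the union of the flat cubes of generation at least $N$. Then $\nu(F_N)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $2^{-N}\le R_0$. For each point of $F_N$, take the first flat cube of generation at least $N$ that contains it. These cubes partition $F_N$. Choose finitely many of them, forming a family $\mathcal A$, with total $\nu$-measure at least $\nu(F_N)/2$.

For $Q\in\mathcal A$, let $h_Q$ be the function given by Lemma \ref{l:wb} for the ball $B_Q$. By flatness and the choice of $\delta$ and $\eta$,
\[
\E(h_Q)\le\E(f)-\tfrac\kappa2\,\nu(Q).
\]
Put $h_N=f+\sum_{Q\in\mathcal A}(h_Q-f)$. The summands have compact supports in the disjoint open balls $B_Q$. By locality,
\[
\E(h_N)=\E(f)+\sum_{Q\in\mathcal A}\bigl(\E(h_Q)-\E(f)\bigr)\le\E(f)-\tfrac\kappa4\,\nu(F_N).
\]
Also $\|h_N-f\|_p^p\lesssim\Psi(2^{-N})\E(f)\to0$. The sets $F_N$ decrease, so (E5) gives $\E(f)\le\E(f)-\frac\kappa4\lim_N\nu(F_N)$.
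\end{proof}

The next lemma is the only place in the proof of Theorem \ref{t:main} where geodesics are used.

\begin{lemma}\label{l:even}
There are $\varepsilon_0,c_0\in(0,1)$, independent of $f$, with the following property. Let $n<n'$ satisfy $\Theta(2^{-n'})\le\varepsilon_0\Theta(2^{-n})$. If $Q\in\Q_n$ is not flat, then
\begin{equation}\label{e:hell}
\sum_{Q'\in\Q_{n'},\,Q'\subset Q}\sqrt{\nu(Q')\,m(Q')}\le\bigl(1-c_02^{-\alpha(n'-n)}\bigr)\sqrt{\nu(Q)\,m(Q)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\nu(Q)>0$. Put $r=2^{-n}$, $s=2^{-n'}$ and $H=\nu(Q)/m(Q)$. By \eqref{e:scale}, $(s/r)^{\beta_2}\lesssim\varepsilon_0$, so we can make $s/r$ as small as we wish by the choice of $\varepsilon_0$. We first show that if
\begin{equation}\label{e:even}
\tfrac12H\le\nu(Q')/m(Q')\le2H\qquad\text{for all $Q'\in\Q_{n'}$ with $Q'\subset Q$,}
\end{equation}
then $Q$ is flat.

The cubes of $\Q_{n'}$ that meet $\frac18B_Q$ lie in $\frac14B_Q$. Hence $\nu(\frac14B_Q)\ge\frac12H\,m(\frac18B_Q)\ge\kappa\,\nu(Q)$, which is the first condition.

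Let $y\in B_Q$. The cubes of $\Q_{n'}$ that meet $B(y,2\Lambda s)$ lie in $B(y,(2\Lambda+2/a)s)\subset Q$. So \eqref{e:even}, (VD) and $\PI$ give
\begin{equation}\label{e:small}
\int_{B(y,2s)}|f-f_{B(y,2s)}|^p\,dm\lesssim\Psi(s)\,\nu(B(y,2\Lambda s))\lesssim H\Psi(s)\,m(B(y,s)).
\end{equation}
In particular, $|f_{B(y,s)}-f_{B(y',s)}|^p\lesssim H\Psi(s)$ for $y,y'\in B_Q$ with $d(y,y')\le s$. A geodesic from $x_Q$ to $y$ stays in $B_Q$ and can be cut into $\lesssim r/s$ steps of length at most $s$. With $f_0=f_{B(x_Q,s)}$ we obtain
\[
|f_{B(y,s)}-f_0|^p\lesssim(r/s)^pH\Psi(s)=Hr^p\Theta(s).
\]
Combine this with \eqref{e:small}, and sum over $y$ in a maximal $s$-separated subset of $B_Q$. This gives $\int_{B_Q}|f-f_0|^p\,dm\lesssim Hr^p\Theta(s)\,m(Q)$, and so
\[
O(f;B_Q)\lesssim\frac{\Theta(s)}{\Theta(r)}\,\nu(Q)\le\varepsilon_0\,\nu(Q).
\]
For $\varepsilon_0$ small enough, $Q$ is therefore flat.

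Now let $Q$ be non-flat, so that \eqref{e:even} fails for some cube $Q''$. Consider the probability vectors $\xi(Q')=\nu(Q')/\nu(Q)$ and $\zeta(Q')=m(Q')/m(Q)$. We have
\[
\sum_{Q'}\sqrt{\xi\zeta}=1-\frac12\sum_{Q'}\bigl(\sqrt\xi-\sqrt\zeta\bigr)^2\le1-\frac12\bigl(1-2^{-1/2}\bigr)^2\zeta(Q'').
\]
Finally, $\zeta(Q'')\gtrsim2^{-\alpha(n'-n)}$ by \eqref{e:vd} and \eqref{e:cubes}.
\end{proof}

\subsection{Growth of the density}\label{ss:growth}

Call an interval of integers $J=[n,n']$, $0\le n<n'$, a \emph{drop} if $\Theta(2^{-n'})\le\varepsilon_0\Theta(2^{-n})$. Its length is $|J|=n'-n$. To multiply the gains in \eqref{e:hell}, we need disjoint drops. The next lemma supplies them, and also shows why the doubling exponent does not appear in the criterion.

\begin{lemma}\label{l:select}
Let $L=\lceil2\alpha\rceil$ and $\varepsilon=(b_0\varepsilon_0)^L$. There is a family $\J$ of pairwise disjoint drops such that
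\[
S_\varepsilon(n)\lesssim1+T(n)\quad\text{for all $n$,}\qquad\text{where}\quad T(n):=\sum_{J\in\J,\,J\subset[0,n]}2^{-\alpha|J|}.
\]
\end{lemma}

\begin{proof}
Choose a maximal disjoint family of drops of length $1$. Enlarge it to a maximal disjoint family of drops of length at most $2$, and continue in this way. Let $\J$ be the union. Every drop meets a member of $\J$ that is no longer than itself.

Let $k$ satisfy $\ell_\varepsilon(k)<\infty$. Put $k_0=k$ and $k_{i+1}=k_i+\ell_{\varepsilon_0}(k_i)$. By the minimality in the definition of $\ell_{\varepsilon_0}$,
\[
\Theta(2^{-j})>\varepsilon_0\Theta(2^{-k_i})\ \ \text{for }k_i\le j<k_{i+1},\qquad\Theta(2^{-k_{i+1}})\ge b_0\varepsilon_0\Theta(2^{-k_i})\ \ \text{if }k_{i+1}<\infty .
\]
It follows that $k_1,\dots,k_L$ are finite and $k_L\le k+\ell_\varepsilon(k)$. So the interval $I_k=[k,k+\ell_\varepsilon(k)]$ contains a drop of length at most $\ell_\varepsilon(k)/L$. Hence we can assign to $k$ some $J\in\J$ that meets $I_k$ and satisfies $L|J|\le\ell_\varepsilon(k)$.

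For given $J$ and $\ell$, at most $\ell+|J|+1\le3\ell$ indices $k$ with $\ell_\varepsilon(k)=\ell$ are assigned to $J$. The indices assigned to $J$ therefore contribute to the series at most
\[
\sum_{\ell\ge L|J|}3\ell\,2^{-\ell}\lesssim2^{-L|J|/2}\le2^{-\alpha|J|}.
\]
The indices $k\le n$ with $k+\ell_\varepsilon(k)>n$ contribute at most $1$ in total. The other indices $k\le n$ are assigned to members of $\J$ that meet $[0,n]$. At most one such member is not contained in $[0,n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\varepsilon$, $\J$ and $T$ from Lemma \ref{l:select}, and suppose $S_\varepsilon(\infty)=\infty$. Then $T(n)\to\infty$.

Fix $N$ and a cube $Q_*\in\Q_N$ with $\nu(Q_*)>0$. Let $\mathbb P$ be the normalized restriction of $\nu$ to $Q_*$, with expectation $\mathbb E$. For $n\ge N$, define $\mathbb P$-a.e.
\[
Y_n(x):=\begin{cases}\sqrt{m(Q_n(x))/\nu(Q_n(x))}&\text{if none of $Q_N(x),\dots,Q_n(x)$ is flat,}\\[2pt]0&\text{otherwise.}\end{cases}
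\]
By the Cauchy--Schwarz inequality, $(Y_n)$ is a non-negative supermartingale for the filtration generated by the partitions $\Q_n$. If $J=[n,n']\in\J$ and $n\ge N$, then Lemma \ref{l:even} gives
\[
\mathbb EY_{n'}\le(1-c_02^{-\alpha|J|})\,\mathbb EY_n .
\]
The members of $\J$ are disjoint, and at most $N$ of them start before $N$. Hence $\mathbb EY_n\le C_*e^{-c_0T(n)}$, with $C_*$ independent of $n$.

Let $n_j$ be the first $n\ge N$ with $T(n)\ge j$. The maximal inequality for non-negative supermartingales gives
\[
\mathbb P\Bigl(\sup_{n\ge n_j}Y_n>e^{-c_0j/2}\Bigr)\le C_*e^{-c_0j/2}.
\]
For $n_j\le n<n_{j+1}$ we have $T(n)<j+1$. By the Borel--Cantelli lemma, for $\nu$-a.e.\ $x\in Q_*\setminus F_N$,
\begin{equation}\label{e:growth}
\frac{\nu(Q_n(x))}{m(Q_n(x))}\ge e^{c_0(T(n)-1)}\qquad\text{for all large $n$.}
\end{equation}
Since $Q_*$ and $N$ are arbitrary, Lemma \ref{l:rare} shows that \eqref{e:growth} holds for $\nu$-a.e.\ $x\in X$.

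Fix an integer $q$ with $2^q\ge2/a$. Then $Q_{n+q}(x)\subset B(x,2^{-n})$, and these two sets have comparable $m$-measure. So \eqref{e:growth} and Lemma \ref{l:select} give \eqref{e:main}.

In particular, $\nu(B(x,2^{-n}))/m(B(x,2^{-n}))\to\infty$ for $\nu$-a.e.\ $x$. By the weak type $(1,1)$ maximal inequality for the doubling measure $m$, this ratio is bounded in $n$ for $m$-a.e.\ $x$. Thus $\nu\perp m$.
\end{proof}

\subsection{A subdivision of the torus}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $S_\varepsilon(\infty)<\infty$. If $\ell_\varepsilon(n)=\infty$ for some $n$, then $\Psi(r)\asymp r^p$ on $(0,1]$ by \eqref{e:scale}, and the flat metric with $w\equiv1$ works. So assume that every $\ell_\varepsilon(n)$ is finite.

We write $|x-y|$ for the flat distance, $D(x,t)$ for flat discs, and $|E|$ for area. The balls $B(x,r)$ refer to the metric $d$ constructed below.

\medskip\noindent\textbf{Step 1: scales.}
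Starting from an integer $n_0$, put
\[
n_{k+1}=n_k+\ell_\varepsilon(n_k),\qquad s_k=2^{-n_k},\qquad M_k=s_k/s_{k+1}=2^{\ell_\varepsilon(n_k)} .
\]
By the minimality in the definition of $\ell_\varepsilon$ and by \eqref{e:scale},
\begin{equation}\label{e:block}
b_0\varepsilon\le\Theta(s_{k+1})/\Theta(s_k)\le\varepsilon,\qquad\Theta(r)\asymp\Theta(s_k)\ \text{ for }s_{k+1}\le r\le s_k .
\end{equation}
Let $G_k=\lfloor p^{-1}\log_2(\Theta(s_0)/\Theta(s_k))\rfloor$ and $g_k=G_{k+1}-G_k$. Then $0\le g_k\le g$ for an integer $g$ that depends only on $b_0$, $\varepsilon$ and $p$.

Let $M\ge8$ be a large constant, to be fixed in Step 5. Since the series converges, we can choose $n_0$ so that
\begin{equation}\label{e:sum}
\sum_{k\ge0}1/M_k\le1/M .
\end{equation}
In Steps 2--5, implicit constants may depend on $\Psi$, $p$ and $\varepsilon$, but not on $M$ or $n_0$.

\medskip\noindent\textbf{Step 2: tiles.}
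Let $\T_0$ consist of the closed dyadic squares of side $1/8$. Given a tile $Q\in\T_k$, cut it into $M_k^2$ equal squares. Those that touch $\partial Q$ are the \emph{outer} children of $Q$. Cut each of the others into $4^{g_k}$ equal squares, the \emph{inner} children of $Q$. All these children form $\T_{k+1}$.

For $Q\in\T_k$, put $\omega(Q)=s_k/\operatorname{side}(Q)$. An outer child of $Q$ has the value $\omega(Q)$, and an inner child has the value $2^{g_k}\omega(Q)$.

Two intersecting tiles of the same generation have side ratio at most $2^g$. This is clear for children of the same tile. Intersecting children of different tiles are both outer, so their ratio is that of their parents, and the claim follows by induction.

\medskip\noindent\textbf{Step 3: the measure.}
On the interior of $Q\in\T_k$, define
\[
w_k:=\Theta(s_0)\,2^{-pG_k}\omega(Q)^p\asymp\Theta(s_k)\,\omega(Q)^p .
\]
Then $w_{k+1}=w_k$ on inner children, and $w_{k+1}=2^{-pg_k}w_k$ on outer children. So $w_k$ decreases a.e.\ to a bounded function $w$. We set $dm=w\,dx$.

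The outer children fill at most a fraction $4/M_k$ of their parent. By \eqref{e:sum} and the Borel--Cantelli lemma, almost every point lies in an outer child only finitely often. Hence $w>0$ a.e. The same bound gives
\begin{equation}\label{e:half}
w\le w_k\ \text{ a.e.},\qquad|\{x\in Q:w(x)=w_k(x)\}|\ge\tfrac12|Q|\quad\text{for }Q\in\T_k .
\end{equation}

\medskip\noindent\textbf{Step 4: the metric.}
Let $d_k(x,y)$ be the infimum of $\sum_i\omega(Q_i)|x_i-x_{i-1}|$ over all finite sequences $x=x_0,\dots,x_l=y$ and tiles $Q_i\in\T_k$ with $x_{i-1},x_i\in Q_i$. This is a length metric. Since $\omega$ does not decrease from parent to child, $d_k\le d_{k+1}$. Put $d=\lim_kd_k$. We claim that
\begin{equation}\label{e:diam}
\diam_d(Q)\lesssim s_k\qquad\text{for }Q\in\T_k .
\end{equation}

Each side of $Q\in\T_k$ is a union of $M_k$ sides of outer children. By downward induction on $k$, adjacent corners of $Q$ are at $d_j$-distance at most $s_k$, for every $j\ge k$. A corner of any child of $Q$ is joined to a corner of $Q$ by at most $2^{g+2}M_k$ sides of children. So these two corners are at $d_j$-distance at most $2^{g+2}s_k$, for every $j>k$. Given $x\in Q$, follow nested tiles containing $x$ down to generation $j$. Then $x$ is at $d_j$-distance $\lesssim\sum_{i\ge k}s_i\le2s_k$ from a corner of $Q$. This proves \eqref{e:diam}.

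The tiles of $\T_k$ that contain a given point form a neighborhood of it. So \eqref{e:diam} and $d\ge d_0$ show that $d$ is a metric inducing the usual topology. By Dini's theorem, $d_k\to d$ uniformly. Hence $d$ has approximate midpoints, and by compactness it is geodesic.

\medskip\noindent\textbf{Step 5: balls.}
Let $x\in X$ and $0<r\le s_1$. Choose $k\ge0$ with $s_{k+2}\le r\le s_{k+1}$, and a tile $Q\in\T_k$ containing $x$. Let $t$ be its side, and put
\[
\omega=\omega(Q),\qquad\tau=r/\omega,\qquad W=\Theta(s_k)\,\omega^p,\qquad D_*=D(x,2^{-g}t).
\]
By \eqref{e:block} and \eqref{e:sum},
\begin{equation}\label{e:params}
W\tau^p\asymp\Psi(r),\qquad Ms_{k+3}/\omega\le\tau\le t/M .
\end{equation}

The tiles of $\T_k$ that intersect $Q$ are dyadic squares of side at least $2^{-g}t$, so they cover $D_*$. Therefore every tile $Q'$ of generation $k$ or $k+3$ that meets $D_*$ has $\omega(Q')\asymp\omega$. Also $w_k\asymp w_{k+3}\asymp W$ on $D_*$. We deduce that
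\[
d(x,y)\gtrsim\omega\min(|x-y|,t)\ \text{ for }y\in X,\qquad d(x,y)\lesssim s_{k+3}+\omega|x-y|\ \text{ for }y\in D_* .
\]
The first bound already holds for $d_k$. For the second, the segment from $x$ to $y$ meets $\lesssim1+\omega|x-y|/s_{k+3}$ tiles of $\T_{k+3}$, and we apply \eqref{e:diam} to each of them.

By \eqref{e:params}, there are constants $A_1,\Lambda$, independent of $M$, such that for $M$ large enough
\begin{equation}\label{e:balls}
D(x,\tau/A_1)\subset B(x,r),\qquad B(x,2r)\subset D(x,A_1\tau),\qquad D(x,2A_1\tau)\subset D_*\cap B(x,\Lambda r).
\end{equation}
We also take $M$ so large that the tiles of $\T_{k+3}$ contained in $D(x,\tau/A_1)$ cover at least half of that disc. Then \eqref{e:half} provides a set $E\subset D(x,\tau/A_1)$ with
\begin{equation}\label{e:E}
|E|\asymp\tau^2,\qquad w\asymp W\ \text{ on }E,\qquad w\lesssim W\ \text{ on }D_* .
\end{equation}

\medskip\noindent\textbf{Step 6: the inequalities.}
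The function $w$ is bounded, and it is bounded below on a set of positive area. By the classical Poincar\'e inequality, $(\|f\|_{L^p(m)}^p+\int|\nabla f|^p\,dx)^{1/p}$ is an equivalent norm on $W^{1,p}(X)$. The measure $m$ has the same null sets as area. So (E1)--(E5) follow from standard properties of $W^{1,p}$; for (E5) we use weak compactness of bounded sets.

Keep the notation of Step 5, and put $B=B(x,r)$ and $D=D(x,2A_1\tau)$. By \eqref{e:balls} and \eqref{e:E},
\[
m(B)\asymp m(2B)\asymp W\tau^2 .
\]
The Poincar\'e inequality on the flat disc $D$ and \eqref{e:params} give
\[
\inf_c\int_B|f-c|^p\,dm\lesssim W\tau^p\int_D|\nabla f|^p\,dx\lesssim\Psi(r)\,\G f(\Lambda B).
\]
Take a smooth function $\varphi$ with values in $[0,1]$ that equals $1$ on $D(x,A_1\tau)$, has support in $D$, and satisfies $|\nabla\varphi|\lesssim1/\tau$. Then $\E(\varphi)\lesssim\tau^{2-p}\asymp m(B)/\Psi(r)$. Since $|E|\asymp|D|$, the Poincar\'e inequality on $D$ also gives
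\[
\int|f|^p\,d\G\varphi\lesssim\int_D|\nabla f|^p\,dx+\tau^{-p}\int_E|f|^p\,dx\lesssim\G f(\Lambda B)+\frac1{\Psi(r)}\int_B|f|^p\,dm .
\]
This proves (VD), $\PI$, $\CAP$ and $\CS$ for radii $r\le s_1$.

The last two conditions are only required for small radii. For $r>s_1$, (VD) holds because $\inf_xm(B(x,s_1))>0$. After enlarging $\Lambda$ so that $\Lambda s_1>\diam(X)$, the remaining case of $\PI$ follows from the Poincar\'e inequality on the whole torus.

Finally, $d\G f=|\nabla f|^pw^{-1}\,dm$. If $p=2$, the energy is a strongly local regular Dirichlet form on $L^2(X,m)$, and $m(B)\asymp W\tau^2\asymp\Psi(r)$. The estimates $\HK$ follow from \eqref{e:known}.
\end{proof}

\subsection{The characterization and a dimension drop}

\begin{proof}[Proof of Theorem \ref{t:char}]
Theorem \ref{t:main} shows that (a) implies (b). Let $p=2$, and let a Dirichlet form satisfy (VD) and $\HK$. By \eqref{e:known}, it satisfies $\PI$ and $\CAP$, and $d$ is bi-Lipschitz to a geodesic metric. Passing to that metric preserves (VD), $\PI$ and $\CAP$. So (b) implies (c).

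If (a) fails, Theorem \ref{t:example} gives a space on which every non-constant $f\in\F$ has a non-zero, absolutely continuous energy measure. So (b) fails, and for $p=2$ so does (c).
\end{proof}

We end with a consequence of the rate \eqref{e:main} for power functions. It is an analogue, for energy measures, of Bourgain's theorem on the dimension of harmonic measure \cite{Bou}. By \eqref{e:known}, it applies to every diffusion on an Ahlfors regular space that satisfies the full sub-Gaussian estimates with walk dimension greater than two.

\begin{theorem}\label{t:dim}
Let $(X,d)$ be geodesic, with $m(B(x,r))\asymp r^{d_f}$ for $0<r<\diam(X)$. Let a $p$-energy satisfy $\PI$ and $\CAP$ with $\Psi(r)=r^\beta$ and $\beta>p$. Then there is $\gamma>0$ such that, for every $f\in\F$, the measure $\G f$ is carried by a Borel set of Hausdorff and packing dimension at most $d_f-\gamma$.
\end{theorem}

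\begin{proof}
Take $\varepsilon$ and $c$ from Theorem \ref{t:main}. Here $\ell_\varepsilon(n)$ is a finite constant $\ell$, so $S_\varepsilon(n)=(n+1)2^{-\ell}$. Put $\gamma=c\,2^{-\ell-1}$ and
\[
E_N:=\bigl\{x:\G f(B(x,2^{-n}))\ge2^{-n(d_f-\gamma)}\text{ for all }n\ge N\bigr\}.
\]
By \eqref{e:main}, the Borel set $\bigcup_NE_N$ carries $\G f$. For $n\ge N$, a $2^{1-n}$-separated subset of $E_N$ has at most $\E(f)\,2^{n(d_f-\gamma)}$ points, because the balls of radius $2^{-n}$ about its points are disjoint. So each $E_N$ has upper box dimension at most $d_f-\gamma$, and the theorem follows.
\end{proof}

\end{document}
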